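\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{theorem}[Lemma]{Theorem}
\newtheorem{Condition}[Lemma]{Condition}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Bi}{{\rm Bi}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\pto}{\stackrel{p}{\to}}

\title{Threshold Cascades in Random Networks:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a threshold model of diffusion, an agent adopts a behavior once enough of her neighbors have done so. Lelarge determined the outcome on a random graph with given degrees, both for a seed of linear size and for a single initial adopter. We give a short proof of his two main theorems. It rests on a martingale built from the Markov chain of one vertex. Its deviations are exponentially unlikely, so all small seeds can be treated at once, and each case reduces to locating the fixed points of a function on $[0,1]$. The proof needs no third moment of the degrees and no prior result on giant components.
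\end{abstract}

\section{Introduction}

Threshold rules describe the spread of a behavior whose appeal grows with the number of neighbors who follow it. They arise as best responses in coordination games \citep{mor}. On a sparse random network, a branching heuristic predicts when a few adopters can convert a positive fraction of the population \citep{wat}. This prediction was proved in \citep{lel} for a general model with random thresholds and randomly failing edges. The main theorem there (Theorem 10 in the arXiv version) describes the final state when the seed is drawn according to the degrees. Its companion (Theorem 11) treats a single initial adopter.

Several methods are available for such results. Differential equations were used for bootstrap percolation in \citep{bp} and \citep{ami}. Branching processes were used for the $k$-core in \citep{rio}, and a recent criterion in terms of local limits reduces the problem to an almost-locality condition that must be checked for each model \citep{dps}. The shortest route known to us is the one taken in \citep{lel}, after \citep{jl07}. The exploration of the graph is run in continuous time, with colored balls in bins, and is compared with two death processes. For a single adopter, the argument continues along the lines of \citep{jl09}. The exploration is restarted whenever it dies, the restart times are located, and the early cascades are removed from the graph. A perturbation of the edge probability handles a degenerate root. This part assumes a third moment and uses the percolation theorems of \citep{jperc}.

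Our proof starts from the observation that, during the discrete exploration, every vertex follows the same explicit Markov chain, and at most one vertex moves at each step. This gives an exact martingale with increments bounded by $2$. No auxiliary random process has to be coupled to the graph, and failing edges need no separate treatment. Azuma's inequality is then strong enough for a union bound over all small seeds, which yields a single statement, Proposition~\ref{prop:main}. Both theorems follow from it. In particular, the seed may now be a vertex chosen after looking at the graph, so the restarts, the removal of early cascades and the perturbation all disappear. Besides Azuma's inequality, we quote only the standard bound on the probability that the multigraph is simple.

Several ingredients come from earlier work. The exploration is classical \citep{mr}. Locating its end through the sign of the limiting number of active half-edges is the approach of \citep{jl07} and \citep{lel}, and the modified thresholds of Section~\ref{sec:piv} are taken from \citep{lel}. Other martingales have been used for bootstrap percolation on $G(n,p)$ \citep{jltv,km} and, within the continuous-time construction, for the fluctuations of threshold diffusions \citep{abc}. Exponential bounds for the giant component are proved in \citep{br}, and the use of a gap in the possible sizes of a component goes back at least to \citep{karp}.

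Section~\ref{sec:game} introduces the graph and an example. Section~\ref{sec:mod} contains the general model and the statements. The proofs occupy Sections~\ref{sec:proof1} and~\ref{sec:proof2}, and Section~\ref{sec:conc} concludes. The Appendix translates our formulas into those of \citep{lel}.

\medskip
{\bf Asymptotic notation:} limits are taken as the number $n$ of vertices grows. An event holds w.h.p.\ if its probability tends to $1$. We write $\pto$ for convergence in probability, and $X=o_p(a_n)$ if $X/a_n\pto0$. The symbol $\Bi(s,x)$ stands for a binomial variable, and $b_{sr}(x)=\Pb(\Bi(s,x)=r)$.

\section{Cascades in a simple case}\label{sec:game}

\subsection{Graphs with given degrees}

Attach $d_v$ half-edges to each vertex $v\in[n]=\{1,\dots,n\}$, where $\sum_vd_v=2m$ is even. A uniform matching of the half-edges produces the configuration multigraph $G^*(n,\bd)$. Conditioning it to be simple gives the uniform graph $G(n,\bd)$ with these degrees. We assume the following throughout.

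\begin{Condition}\label{cond}
There is a probability distribution $(p_s)_{s\ge0}$ such that
\begin{itemize}
\item[(i)] $|\{v:d_v=s\}|/n\to p_s$ for each $s$;
\item[(ii)] $\lambda:=\sum_ssp_s\in(0,\infty)$;
\item[(iii)] $\sum_vd_v^2=O(n)$.
\end{itemize}
\end{Condition}

It follows that $2m/n\to\lambda$ and $\sum_ss^2p_s<\infty$. By \citep{jsimple}, if $m\to\infty$ and $\sum_vd_v^2=O(m)$, then $\liminf\Pb(G^*(n,\bd)\text{ is simple})>0$. Hence whatever holds w.h.p.\ for $G^*(n,\bd)$ also holds w.h.p.\ for $G(n,\bd)$. All limits below are stated for both graphs and proved for $G^*(n,\bd)$.

\subsection{The coordination game}

Fix $q\in(0,1)$, and suppose that a player adopts, permanently, once more than a fraction $q$ of her neighbors have adopted. The next statement is a special case of Theorem~\ref{th:single} below.

\begin{Corollary}
If $\sum_{s<1/q}s(s-1)p_s>\lambda$, there is $c>0$ such that w.h.p.\ each of at least $cn$ players can, on her own, cause $cn$ adoptions. If $\sum_{s<1/q}s(s-1)p_s<\lambda$, then $o(n)$ initial adopters cause $o_p(n)$ adoptions, even if they are chosen with full knowledge of the graph.
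\end{Corollary}

\section{The general model and the results}\label{sec:mod}

\subsection{Diffusion: thresholds and open edges}

Every edge is \emph{open} with probability $\pi\in[0,1]$, independently. Every vertex has a threshold $k_v\in\{-1,0,\dots,d_v\}$. It becomes active, and stays so, once more than $k_v$ open edges join it to active vertices. Thus $k_v=-1$ means that $v$ is active from the start. The thresholds are independent of each other and of the edges. For a vertex of degree $s$,
\[
\Pb(k_v=-1)=\alpha_s,\qquad \Pb(k_v=\ell)=(1-\alpha_s)t_{s\ell}\quad(0\le\ell\le s),
\]
where $\alpha_s\in[0,1]$ and $(t_{s\ell})_\ell$ is a probability distribution. This is the percolated threshold model of \citep{lel}. Let $D$ have law $(p_s)$, and given $D$, let $K$ be the threshold of a vertex of degree $D$.

We may also activate an extra set $S\subset[n]$ at the start. The subgraphs induced by the finally active and finally inactive vertices are denoted by $\cC(S)$ and $\cI(S)$. They contain closed edges as well as open ones. We write $v(\cdot)$ and $e(\cdot)$ for numbers of vertices and edges. The count $v_s(\cdot)$ is restricted to vertices of degree $s$ in the whole graph, and $v_{sr}(\cdot)$ to those among them with degree $r$ in the subgraph.

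For $z\in[0,1]$ and $0\le r\le s$, put
\begin{align*}
F(z)&=\lambda^{-1}\,\Eb\big[D\,\ind\{\Bi(D-1,\pi(1-z))\le K\}\big],\\
h_1(z)&=\Pb\big(\Bi(D,\pi(1-z))\le K\big),\\
\rho_{sr}(z)&=b_{sr}(z)\,\Pb\big(D=s,\ \Bi(s-r,\pi)\le K\big).
\end{align*}
The functions $F$ and $h_1$ are continuous and non-decreasing from $[0,1]$ to itself. To read these formulas, let each of $D$ half-edges independently be untouched with probability $z$, and otherwise be hit by an edge which is open with probability $\pi$. Then $\rho_{sr}(z)$ is the probability that $D=s$, that $r$ half-edges are untouched, and that there are at most $K$ open hits. Summing these probabilities, and counting the untouched half-edges one at a time, we get
\begin{equation}\label{eq:sums}
\sum_{s,r}\rho_{sr}(z)=h_1(z),\qquad \sum_{s,r}r\rho_{sr}(z)=\lambda zF(z).
\end{equation}
Call a fixed point $z$ of $F$ \emph{stable} if $z=0$, or if $F(x)>x$ on some interval $(z-\epsilon,z)$.

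\subsection{Activation according to the degrees}

\begin{theorem}\label{th:main}
Suppose that the largest fixed point $\hat z$ of $F$ is stable. Then, with $z=\hat z$, $\cC=\cC(\emptyset)$ and $\cI=\cI(\emptyset)$,
\begin{equation}\label{eq:limits}
\begin{aligned}
v(\cC)/n&\pto1-h_1(z),&\qquad v_{sr}(\cI)/n&\pto\rho_{sr}(z),\\
v_s(\cC)/n&\pto p_s-\textstyle\sum_r\rho_{sr}(z),& e(\cI)/n&\pto\lambda z^2/2.
\end{aligned}
\end{equation}
In $G^*(n,\bd)$, conditionally on its vertices and its degree sequence, $\cI$ is a configuration multigraph.
\end{theorem}

\subsection{Activation of one vertex}

Here $\alpha_s=0$ for all $s$. A \emph{cluster} is a component of the graph formed by the vertices of threshold $0$ and the open edges between them. Let $P$ be a largest cluster; its vertices are called \emph{pivotal}. Activating one vertex of a cluster activates all of it, so $\cC(u)=\cC(P)$ for every $u\in P$. Set
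\[
\nu=\pi\lambda^{-1}\,\Eb\big[D(D-1)\ind\{K=0\}\big].
\]
Define $\bar F$ and $\bar h_1$ like $F$ and $h_1$, with $K$ replaced by $\bar K=D\,\ind\{K\ge1\}$.

\begin{theorem}\label{th:single}
\begin{itemize}
\item[(i)] Let $\nu>1$. Then $F$ and $\bar F$ have largest fixed points $\xi$ and $\bar\xi$ in $[0,1)$, and
\[
v(P)/n\pto\gamma:=1-\bar h_1(\bar\xi),\qquad v(\cC(P))/n\ge1-h_1(\xi)-o_p(1),
\]
where $1-h_1(\xi)\ge\gamma>0$. If $\xi$ is stable, then \eqref{eq:limits} holds with $z=\xi$, $\cC=\cC(P)$ and $\cI=\cI(P)$. In $G^*(n,\bd)$, the last assertion of Theorem~\ref{th:main} holds exactly for $\cI(u)$, for each fixed $u\in[n]$. It holds for $\cI(P)$ up to an error $o(1)$ in total variation.
\item[(ii)] Let $\nu<1$. If $j=o(n)$, then $\max_{|S|\le j}v(\cC(S))=o_p(n)$.
\end{itemize}
\end{theorem}

These are Theorems 10 and 11 of \citep{lel}, with the third moment assumption removed and with a maximum over $S$ in (ii). We have also made the assertion on the law of the inactive graph precise, since it cannot be exact for the random set $P$. Indeed, take all degrees equal to $3$, all thresholds equal to $0$, $\pi=1$ and $n\ge6$. Given that $\cI(P)$ has $n-2$ vertices, all its components have two vertices.

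\subsection{Activation of an arbitrary small set}

We return to general $(\alpha_s)$. The diffusion can only end at a point of the set
\[
\cZ=\{z\in[0,1]:\ F(z)=z,\ \text{and }F(x)\le x\text{ for all }x\in[z,1]\},
\]
in the following sense. For an array $a=(a_{sr})$, write $\|a\|=\sum_{s,r}(1+s)|a_{sr}|$.

\begin{Proposition}\label{prop:main}
For every $\epsilon>0$ there is $\delta>0$ such that w.h.p.\ the following holds. For each $S\subset[n]$ with $|S|\le\delta n$, there is $z\in\cZ$ with
\[
\big\|\big(v_{sr}(\cI(S))/n\big)_{s,r}-\rho(z)\big\|\le\epsilon.
\]
\end{Proposition}

By \eqref{eq:sums}, this inequality implies
\begin{equation}\label{eq:size}
|v(\cC(S))/n-(1-h_1(z))|\le\epsilon,\qquad|2e(\cI(S))/n-\lambda z^2|\le\epsilon.
\end{equation}

\section{Proof of Proposition \ref{prop:main} and Theorem \ref{th:main}}\label{sec:proof1}

\subsection{The exploration}\label{sec:expl}

Fix the thresholds, a set $S$ and an ordering of the half-edges. At first all half-edges are \emph{free}, and the active vertices are those in $S$ or with threshold $-1$. While some active vertex has a free half-edge, take the first such half-edge, and reveal its partner and whether their edge is open. These two half-edges are no longer free. The owner $v$ of the partner becomes active if more than $k_v$ of its revealed edges are now open. Let $\tau\le m$ be the total number of steps.

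Every activation obeys the rule of the diffusion. At time $\tau$ all edges at active vertices have been revealed, so no further activation is possible. The inactive vertices and the free half-edges at time $\tau$ are therefore exactly those of $\cI(S)$. Moreover, given the history at any step, the free half-edges are uniformly matched. Thus
\begin{equation}\label{eq:unif}
\text{given the whole exploration, $\cI(S)$ is a configuration multigraph.}
\end{equation}
This proves the last assertion of Theorem~\ref{th:main}, and the same assertion for $\cI(u)$ with $u$ fixed.

After $j$ steps there are $2m-2j=2mz_j^2$ free half-edges, where
\[
z_j=\sqrt{1-j/m}.
\]
Let $V_{sr}(j)$ count the inactive vertices of degree $s$ with $r$ free half-edges at that time. We shall show that $V(j)/n$ is close to $\rho(z_j)$.

\subsection{A lemma for one vertex}

Consider the following Markov chain on times $0,\dots,m$. Its states are the pairs $(a,k)$ of non-negative integers and an absorbing state $\dagger$, with which every pair $(a,-1)$ is identified. Between times $j$ and $j+1$, the state $(a,k)$ is \emph{hit} with probability $\min\{1,a/(2m-2j-1)\}$, and otherwise does not change. A hit leads to $(a-1,k-1)$ with probability $\pi$, and to $(a-1,k)$ with probability $1-\pi$.

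For given $r$ and $J\le m$, let $\psi_j(x)$ be the probability that the chain, started from $x$ at time $j\le J$, is at time $J$ unabsorbed with first coordinate $r$.

\begin{Lemma}\label{lem:one}
For fixed $s,k,r$, uniformly in $0\le J\le m$,
\[
\psi_0(s,k)=b_{sr}(z_J)\,\Pb(\Bi(s-r,\pi)\le k)+o(1).
\]
\end{Lemma}

\begin{proof}
Let $R_j$ be the first coordinate when absorption is ignored, with $R_0=s$. Then $\psi_0(s,k)=\Pb(R_J=r)\,\Pb(\Bi(s-r,\pi)\le k)$. First take $J=\lfloor tm\rfloor$ with $t<1$ fixed. For large $n$, the minimum in the hit probability plays no role before time $J$. A hit lowers $\binom ai$ by $\binom{a-1}{i-1}$, and $a\binom{a-1}{i-1}=i\binom ai$. Hence, for $0\le i\le s$,
\[
\Eb\binom{R_J}{i}=\binom si\prod_{j<J}\Big(1-\frac{i}{2m-2j-1}\Big)
\to\binom si\exp\Big(-\frac i2\int_0^t\frac{dx}{1-x}\Big)=\binom si(1-t)^{i/2}.
\]
These are the binomial moments of $\Bi(s,\sqrt{1-t})$, so
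\[
\Pb(R_{\lfloor tm\rfloor}\le r)\to\Pb(\Bi(s,\sqrt{1-t})\le r).
\]
The left side is non-decreasing in $t$ and at most $1$. The right side is continuous and equals $1$ at $t=1$. The convergence is therefore uniform on $[0,1]$.
\end{proof}

\subsection{The martingale}

In the exploration, give an active vertex the state $X_v(j)=\dagger$. Give an inactive vertex the state $X_v(j)=(a,k)$, where $a$ is its number of free half-edges and $k$ is $k_v$ minus its number of revealed open edges. For fixed $s,r,J$, put
\[
M_j=\sum_{v:\,d_v=s}\psi_j(X_v(j)),\qquad j\le J\wedge\tau.
\]

\begin{Lemma}\label{lem:mart}
Conditionally on the thresholds, for every $x>0$,
\[
\Pb\big(\tau\ge J,\ |V_{sr}(J)-M_0|\ge x\big)\le2e^{-x^2/(8m)}.
\]
\end{Lemma}

\begin{proof}
Condition on the first $j$ steps, with $j<J\wedge\tau$. The next partner is uniform among $2m-2j-1$ half-edges, and these include all free half-edges of inactive vertices. So each $X_v$ makes one step of the chain above, and the conditional mean of $\psi_{j+1}(X_v(j+1))$ is $\psi_j(X_v(j))$. Thus $M_{j\wedge\tau}$ is a martingale.

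Only the owner of the partner can change state. Hence $M_{j+1}$ differs by at most $1$ from $\sum_{d_v=s}\psi_{j+1}(X_v(j))$, which is known at time $j$. It therefore differs by at most $2$ from its conditional mean $M_j$.

Azuma's inequality \citep[Theorem 2.25]{jlr} states that a martingale with $J$ increments, each bounded by $c$, ends at distance at least $x$ from its start with probability at most $2e^{-x^2/(2Jc^2)}$. It remains to note that $M_J=V_{sr}(J)$ when $\tau\ge J$.
\end{proof}

\subsection{The final state}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\eta\in(0,1)$, to be chosen at the end. By Condition~\ref{cond}, there is $L$ such that $\sum_{s>L}(1+s)p_s\le\eta$ and $\sum_{v:\,d_v>L}(1+d_v)\le\eta n$ for all $n$. Put $\theta=\eta/(L+1)^3$, and choose $0<\delta\le\theta$ with $\delta\log(e/\delta)<\theta^2/(8\lambda)$.

Let $r\le s\le L$. By the law of large numbers, the proportion of vertices with degree $s$ and threshold $k$ tends in probability to $\Pb(D=s,K=k)$. Activating $S$ changes $M_0$ by at most $|S|$. So Lemma~\ref{lem:one} gives, w.h.p.,
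\[
|M_0/n-\rho_{sr}(z_J)|\le2\theta\qquad\text{for all $J\le m$ and all $|S|\le\delta n$.}
\]
There are at most $(e/\delta)^{\delta n}$ such sets $S$, and $m\le\lambda n$ for large $n$. Apply Lemma~\ref{lem:mart} with $x=\theta n$ to every choice of $S,J,s,r$. The total probability of failure is at most
\[
2(m+1)(L+1)^2(e/\delta)^{\delta n}e^{-\theta^2n/(8\lambda)}\to0.
\]
Adding the contribution of the degrees above $L$, we find that w.h.p., for all $|S|\le\delta n$ and all $J\le\tau=\tau(S)$,
\begin{equation}\label{eq:track}
\|V(J)/n-\rho(z_J)\|\le3\theta(L+1)^3+2\eta=5\eta.
\end{equation}

The rest is deterministic. The number of free half-edges at active vertices is $2mz_J^2-\sum_{s,r}rV_{sr}(J)$. It is non-negative for $J\le\tau$ and zero for $J=\tau$. By \eqref{eq:sums} and \eqref{eq:track}, for large $n$ it lies within $6\eta n$ of $nf(z_J)$, where
\[
f(z)=\lambda z(z-F(z)).
\]
The function $f$ is uniformly continuous, and $z_J-z_{J+1}\le m^{-1/2}$. For large $n$, the point $z_\tau$ therefore belongs to
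\[
\cZ_\eta=\{z\in[0,1]:\ f(z)\le7\eta,\ \text{and }f\ge-7\eta\text{ on }[z,1]\}.
\]
As $\eta\downarrow0$, these compact sets decrease to $\cZ$. (For the point $0$, note that $F(x)\le x$ on $(0,1]$ forces $F(0)=0$.) Also, $\rho$ is continuous for $\|\cdot\|$, since $\sum_r\rho_{sr}\le p_s$. So we can choose $\eta\le\epsilon/10$ such that every $z'\in\cZ_\eta$ has some $z\in\cZ$ with $\|\rho(z')-\rho(z)\|\le\epsilon/2$. As $V_{sr}(\tau)=v_{sr}(\cI(S))$, the bound \eqref{eq:track} at $J=\tau$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
No fixed point exceeds $\hat z$, and stability excludes from $\cZ$ every point below $\hat z$. So $\cZ=\{\hat z\}$, and \eqref{eq:limits} follows from Proposition~\ref{prop:main} and \eqref{eq:size} with $S=\emptyset$. The law of $\cI$ was found in \eqref{eq:unif}.
\end{proof}

\section{Proof of Theorem \ref{th:single}}\label{sec:proof2}

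Now $K\ge0$, so $F(1)=h_1(1)=1$. For $s\ge1$ and $k\ge0$, the ratio $\Pb(\Bi(s-1,x)>k)/x$ is at most $s-1$, and it tends to $(s-1)\ind\{k=0\}$ as $x\downarrow0$. Since $\Eb D^2<\infty$, dominated convergence shows that the left derivatives at $1$ are
\[
F'(1)=\bar F'(1)=\nu.
\]
If $\nu<1$, then $F(x)>x$ just below $1$, so $\cZ=\{1\}$. Part (ii) follows from \eqref{eq:size}.

From now on let $\nu>1$. Both $F$ and $\bar F$ lie strictly below the diagonal just below $1$ and are non-negative at $0$, so $\xi$ and $\bar\xi$ exist. With $y=1-\pi+\pi z$,
\[
\bar F(z)=1-\lambda^{-1}\Eb\big[D\,\ind\{K=0\}(1-y^{D-1})\big],\qquad
\bar h_1(z)=1-\Eb\big[\ind\{K=0\}(1-y^D)\big].
\]
Thus $\bar F$ is convex, its only fixed points are $\bar\xi$ and $1$, and $\bar F(z)<z$ between them. As $\nu>1$ implies $\pi>0$ and $\Pb(K=0,D\ge2)>0$, we have $\gamma>0$. Finally, $K\le\bar K$ gives $F\le\bar F$ and $h_1\le\bar h_1$. Hence $\xi\le\bar\xi$ and $1-h_1(\xi)\ge\gamma$.

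\subsection{The number of pivotal vertices}\label{sec:piv}

Use the thresholds $\bar k_v=d_v\ind\{k_v\ge1\}$. With them, a seed consisting of vertices of threshold $0$ activates exactly the clusters that it meets. Fix $0<\epsilon<\gamma/6$. Proposition~\ref{prop:main}, applied to these thresholds, provides $\delta\in(0,1)$ such that w.h.p.
\begin{equation}\label{eq:gap}
\text{every union of at most $\delta n$ clusters has size in }[0,\epsilon n]\cup[(\gamma-\epsilon)n,(\gamma+\epsilon)n].
\end{equation}

The upper interval is reached. To see this, select each vertex of threshold $0$ independently with probability $\delta/2$, and lower its threshold $\bar k_v$ to $-1$. This can only lower $\bar h_1$, and it lowers $\bar F$ strictly on $(0,1]$. So the new function has no fixed point in $(\bar\xi,1]$. By \eqref{eq:size} for this new model, with $S=\emptyset$, the clusters met by the selected vertices have total size at least $(\gamma-\epsilon)n$ w.h.p. There are at most $\delta n$ of them w.h.p.

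Add these clusters one at a time. Their total size must jump over the gap in \eqref{eq:gap}, so one of them has at least $(\gamma-2\epsilon)n$ vertices. By \eqref{eq:gap} again, any one or two clusters have at most $(\gamma+\epsilon)n$ vertices in all. Thus $v(P)/n\pto\gamma$, and w.h.p.\ every other cluster has at most $3\epsilon n<\gamma n/2$ vertices.

\subsection{The cascade from a pivotal vertex}

Return to the original thresholds, and apply Proposition~\ref{prop:main} with $\epsilon<\gamma/2$. It covers all singletons at once, so we may take $S=\{u\}$ with $u\in P$. The resulting point $z\in\cZ$ is not $1$, because \eqref{eq:size} would then give $v(P)\le v(\cC(u))\le\epsilon n$. Hence $z\le\xi$, and
\[
v(\cC(P))/n\ge1-h_1(z)-\epsilon\ge1-h_1(\xi)-\epsilon.
\]
If $\xi$ is stable, then $\cZ$ has no point below $\xi$. So $z=\xi$, which gives \eqref{eq:limits}.

It remains to transfer \eqref{eq:unif} to $\cI(P)$. Let $\phi$ be any $[0,1]$-valued function of a multigraph. Let $\Delta(\cI)$ be $\phi(\cI)$ minus the mean of $\phi$ over a configuration multigraph with the vertices and degrees of $\cI$. Let $E_u$ be the event that $u$ lies in a cluster of at least $\gamma n/2$ vertices. It is determined by the thresholds and the exploration from $u$, so $\Eb[\ind_{E_u}\Delta(\cI(u))]=0$ by \eqref{eq:unif}. By Section~\ref{sec:piv}, w.h.p.\ $E_u$ holds exactly for the vertices $u\in P$. Averaging over $u\in[n]$ gives
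\[
0=\Eb\Big[\frac{v(P)}n\,\Delta(\cI(P))\Big]+o(1)=\gamma\,\Eb\,\Delta(\cI(P))+o(1),
\]
uniformly in $\phi$. This is the claimed bound in total variation. \qed

\section{Conclusions}\label{sec:conc}

The size of a threshold cascade can be read from the Markov chain of a single vertex, because the exploration moves only one vertex at a time. The resulting exponential bound holds for all small seeds together. It shows that the diffusion ends near a point of $\cZ$, and the theorems for a linear seed, for the pivotal vertices and for a single adopter differ only in what this set contains. When the largest fixed point is not stable, $\cZ$ can have several points, and the proposition does not say which of them is selected.

\appendix
\section{Appendix}
\subsection{Agreement with the original formulas}

Let $y=1-\pi+\pi z$. The statements in \citep{lel} use the functions
\[
h(z)=\sum_s(1-\alpha_s)p_s\sum_{\ell\le s}t_{s\ell}\sum_{r\ge s-\ell}rb_{sr}(y),\qquad g(z)=\lambda zy-h(z).
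\]
Since $rb_{sr}(y)=sy\,b_{s-1,r-1}(y)$, the innermost sum equals $sy\,\Pb(\Bi(s-1,1-y)\le\ell)$. Therefore
\[
h(z)=\lambda yF(z),\qquad g(z)=\lambda y\,(z-F(z)).
\]
Likewise, the function $\bar g$ there is $\lambda y(z-\bar F(z))$. The factor $y$ can vanish only at $z=0$. So the roots $\hat z,\xi,\bar\xi$ defined there are our fixed points, and the hypothesis that the root is $0$ or that $g<0$ just below it is our stability. The cascade condition is $\nu>1$.

The functions $h_1$ and $\bar h_1$ are the same in both papers. Summing over the number $i$ of closed hits gives
\[
\rho_{sr}(z)=\sum_{i+\ell\ge s-r}(1-\alpha_s)p_st_{s\ell}\,b_{sr}(z)\,b_{s-r,i}(1-\pi),
\]
and the description preceding \eqref{eq:sums} gives
\[
\sum_r\rho_{sr}(z)=\sum_{\ell}\sum_{k\ge s-\ell}(1-\alpha_s)p_st_{s\ell}\,b_{sk}(y).
\]
These are the expressions used there for $v_{sr}$ and $v_s$. The limit for the edges is written there as $zh(z)/(2y)$, or $h(z)/2$ when $\pi=1$. At a fixed point of $F$ it equals $\lambda z^2/2$.

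\end{document}
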